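\documentclass{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\vol}{vol}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\leg}[1]{\bigl(\tfrac{#1}{p}\bigr)}

\begin{document}

\title[On commensurators of free pro-$p$ groups]{On simplicity of abstract commensurators of free pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\bF$ be a free pro-$p$ group of finite rank $r\geq 2$. We construct a homomorphism with open kernel from the abstract commensurator $\Comm(\bF)$ onto $\Fp^\times/\langle(-1)^{r-1}\rangle$. Thus $\Comm(\bF)$ is not simple when $p\geq 5$, or when $p=3$ and $r$ is odd. In these cases this answers a question recorded by Caprace and Monod.

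Using commensurators that satisfy a Baumslag--Solitar relation, we also show that an automorphism of an open subgroup which is supported on a proper free factor lies in the monolith of $\Comm(\bF)$ exactly when this homomorphism kills it.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bF$ be a free pro-$p$ group of finite rank $r\geq 2$. A \emph{commensurator} of $\bF$ is a continuous isomorphism between two open subgroups, considered up to restriction to smaller open subgroups. Commensurators can be composed, and they form the \emph{abstract commensurator} $\Comm(\bF)$. Conjugation embeds $\bF$ in $\Comm(\bF)$, and declaring this copy of $\bF$ to be open makes $\Comm(\bF)$ a totally disconnected locally compact group.

This paper concerns the normal subgroups of $\Comm(\bF)$. Whether the group is simple, either abstractly or topologically, is a question recorded by Caprace and Monod \cite[p.~349]{CM}. Barnea, Ershov, Le Boudec, Reid, Vannacci and Weigel \cite[\S1.5]{BELRVW} studied both forms of the question and left both open. We do two things. We exhibit a nontrivial finite quotient for all $p\geq5$, and for $p=3$ in odd rank. We then show that, on a large class of commensurators, this quotient is the only obstruction to lying in every nontrivial normal subgroup. The second argument compares a pair of subgroups of equal index, following a construction of Bou-Rabee and Studenmund \cite{BS}.

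\subsection{The main result}\label{ssec:main}
For an open subgroup $U\leq\bF$, let $\Phi(U)$ be its Frattini subgroup and let $H(U)=U/\Phi(U)$, a finite-dimensional vector space over $\Fp$. For $\alpha\in\Aut(U)$, write $\det_U\alpha\in\Fp^\times$ for the determinant of $\alpha$ on $H(U)$. Set
$$
\epsilon=(-1)^{r-1},\qquad D=\Fp^\times/\langle\epsilon\rangle .
$$

\begin{theorem}\label{thm:main}
There is a unique homomorphism $\Det:\Comm(\bF)\to D$ such that $\Det(\alpha)$ is the class of $\det_U\alpha$ for every open $U\leq\bF$ and every $\alpha\in\Aut(U)$. It is surjective and its kernel is open.

In particular, if $p\geq5$, or if $p=3$ and $r$ is odd, then $\Comm(\bF)$ is neither abstractly nor topologically simple.
\end{theorem}

The proof is in \S\ref{sec:main}. For odd $p$, the group $D$ has order $p-1$ when $r$ is odd and $(p-1)/2$ when $r$ is even. It is trivial when $p=2$, and when $p=3$ and $r$ is even. \emph{We do not decide simplicity in these remaining cases}, nor do we decide whether the kernel of $\Det$ is simple.

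\subsection{On the $p$-commensurator}\label{ssec:pcomm}
Let $F$ be the abstract free group on a basis of $\bF$. Its \emph{$p$-open} subgroups are the groups $U\cap F$ with $U$ open in $\bF$. Isomorphisms between them define the \emph{$p$-commensurator} $\Comm_p(F)$, which embeds in $\Comm(\bF)$. Its closure is $\mathcal C_p(F)=\langle\bF,\Comm_p(F)\rangle$. Each of $\Comm_p(F)$ and $\mathcal C_p(F)$ has an abstractly simple subgroup of index at most two \cite[Theorems C and F]{BELRVW}. Theorem~\ref{thm:main} shows that index two does occur, and when.

\begin{corollary}\label{cor:pcomm}
The simple subgroup of index at most two in $\Comm_p(F)$ is the kernel of the restriction of $\Det$. Each of $\Comm_p(F)$ and $\mathcal C_p(F)$ is simple if and only if $p=2$ or $r$ is even.
\end{corollary}

\noindent
See \S\ref{sec:pcomm} for the proof. The point of the corollary is the failure of simplicity when $p$ and $r$ are odd. The other direction is a short deduction from \cite{BELRVW}, which we include because we use it later.

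\subsection{On the monolith}\label{ssec:monolith}
Let $M$ be the \emph{monolith} of $\Comm(\bF)$, that is, the intersection of its nontrivial normal subgroups. By \cite[Theorem G]{BELRVW}, the group $M$ contains $\bF$ and is abstractly simple. The authors remark there that they have no transparent description of it.

Call an automorphism $\alpha$ of an open subgroup $U$ \emph{split} if $U$ is a free pro-$p$ product $A\amalg A'$ with $A'\neq1$, such that $\alpha(A)=A$ and $\alpha$ is the identity on $A'$. The restriction of $\alpha$ to $A$ may be any continuous automorphism.

\begin{theorem}\label{thm:monolith}
A split automorphism $\alpha$ of an open subgroup of $\bF$ lies in $M$ if and only if $\Det(\alpha)=1$. These automorphisms generate $M$.
\end{theorem}

\noindent
This holds for all $p$ and all $r\geq 2$, and is proved in \S\ref{sec:monolith}. In \S\ref{sec:last} we show that Theorem~\ref{thm:main} is sharp away from the prime $p$.

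\begin{proposition}\label{prop:coprime}
Every homomorphism from $\Comm(\bF)$ to a finite group of order prime to $p$ factors through $\Det$.
\end{proposition}

\subsection{Historical remarks}\label{ssec:history}
Commensurators of profinite groups were studied systematically by Barnea, Ershov and Weigel \cite{BEW}. For the abstract free group $F$, the group $\Comm(F)$ is not virtually simple \cite[Theorem A]{BELRVW}. The quotient that witnesses this kills the automorphism group of every finite-index subgroup. No such quotient is available for $\Comm(\bF)$, which is generated by the groups $\Aut(U)$. Infinite abelian quotients of other commensurator groups were found recently by Le Boudec \cite{LB}.

Bou-Rabee and Studenmund \cite[\S2.1]{BS} map the Baumslag--Solitar group $\BS(m,n)$ into $\Comm(F)$ as follows. They choose two subgroups of the same index, one with $a^m$ in a basis and the other with $a^n$ in a basis, and match the two bases. We use the case of index $p$, in which $a^p$ is matched with $a$.

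This case explains the group $D$. The automorphism that raises the basis element $a$ to the power $\lambda$ has determinant $\pm\lambda$ on the first subgroup, where the sign is a power of a Legendre symbol. On the second it has determinant $\lambda^p$. A determinant on commensurators can therefore exist only modulo $p$ and modulo that sign. Theorem~\ref{thm:main} says that nothing more is lost. In Theorem~\ref{thm:monolith}, the same commensurator lets us replace a variable by its $p$th power, and repeating this sends the variable to $1$.

Two further ingredients are classical. The use of top exterior powers is in the spirit of the determinant of cohomology \cite{KM}, and the infinite product in \S\ref{ssec:variable} is a form of the Eilenberg swindle.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We use the following standard facts \cite{RZ}. An open subgroup $U\leq\bF$ is free pro-$p$ of rank $n=1+[\bF:U](r-1)$, and Schreier bases are formed as in the abstract case. A family of $n$ elements is a basis of $U$ if and only if it maps to a basis of $H(U)$. The group $\Aut(U)$ is profinite, and the kernel $P(U)$ of the surjection $\Aut(U)\to\GL(H(U))$ is pro-$p$.

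The groups $\Aut(U)$ generate $\Comm(\bF)$ \cite[\S1.5]{BELRVW}, which gives uniqueness. There is nothing else to prove when $p=2$, so in this section $p$ is odd. The rank $n$ of any open subgroup then satisfies
$$
(-1)^{n-1}=\epsilon .
$$

Let $L(U)$ be the set of nonzero vectors in the top exterior power of $H(U)$, modulo multiplication by $\epsilon$. The group $D$ acts simply transitively on $L(U)$. An ordered basis $B$ of $U$ defines an element $\vol(B)\in L(U)$, and an isomorphism $\phi:U\to U'$ induces a $D$-equivariant bijection $\phi_*:L(U)\to L(U')$. We will identify all the sets $L(U)$ with one another, first along inclusions of index $p$ and then in general.

\subsection{Subgroups of index $p$}
Let $V$ have index $p$ in $U$. It is normal in $U$. Call a basis $B=(x,y_1,\dots,y_{n-1})$ of $U$ \emph{adapted} to $V$ if every $y_i$ lies in $V$. Adapted bases exist, and each gives a Schreier basis
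$$
B^V=\bigl(x^p,\ x^jy_ix^{-j}\ :\ 1\leq i\leq n-1,\ 0\leq j\leq p-1\bigr)
$$
of $V$. We list $x^p$ first and order the other elements lexicographically in $(i,j)$.

\begin{lemma}\label{lem:step}
Let $B=(x,y_1,\dots,y_{n-1})$ and $B'=(x',y'_1,\dots,y'_{n-1})$ be adapted to $V$, with $x'\in x^aV$. If the change of basis from $B$ to $B'$ has determinant $d$ on $H(U)$, then the change of basis from $B^V$ to $(B')^V$ has determinant $d\cdot\leg{a}^{n-1}$ on $H(V)$.
\end{lemma}

\begin{proof}
We write $H(U)$ and $H(V)$ additively, and denote the class of an element $g$ in $H(V)$ by $\bar g$. In $H(U)$ we have $y_i'=\sum_l b_{il}y_l$ for an invertible matrix $b$, so $d=a\det b$.

Let $\sigma$ be the automorphism of $H(V)$ induced by conjugation by $x$. It fixes $\overline{x^p}$, and $(\sigma-1)^p=0$. Replacing the vectors $\sigma^j\bar y_i$ of $B^V$ by the vectors $(\sigma-1)^j\bar y_i$ is a unitriangular change of basis. The same holds for $(B')^V$, with $\sigma'=\sigma^a$ in place of $\sigma$. So we may compare these two modified bases instead.

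Put $H^j=(\sigma-1)^jH(V)=(\sigma'-1)^jH(V)$. Both modified bases are compatible with this filtration, so the determinant we want is the product of the determinants on the quotients $H^j/H^{j+1}$.

The quotient $H^0/H^1$ has basis $\overline{x^p},\bar y_1,\dots,\bar y_{n-1}$. Its natural map to $H(U)$ has kernel spanned by $\overline{x^p}$. Hence
$$
\bar y_i'\equiv\sum_l b_{il}\bar y_l+c_i\,\overline{x^p}\pmod{H^1}
$$
for some scalars $c_i$. Write $x'=x^av$ with $v\in V$. Then $(x')^p$ is the product of $x^{ap}$ and $p$ conjugates of $v$ by powers of $x$. Therefore
$$
\overline{(x')^p}\equiv a\,\overline{x^p}+p\,\bar v=a\,\overline{x^p}\pmod{H^1}.
$$
The determinant on $H^0/H^1$ is thus $a\det b$.

For $1\leq j\leq p-1$, the quotient $H^j/H^{j+1}$ has basis $(\sigma-1)^j\bar y_i$, and
$$
(\sigma^a-1)^j\bar y_i'\equiv a^j\sum_l b_{il}(\sigma-1)^j\bar y_l\pmod{H^{j+1}}.
$$
The determinant on this quotient is $a^{j(n-1)}\det b$. The product over all $j$ is
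$$
a\,(\det b)^p\,a^{(n-1)p(p-1)/2}.
$$
In $\Fp$ we have $(\det b)^p=\det b$ and $a^{p(p-1)/2}=\leg a$, which gives the result.
\end{proof}

In particular, if $\alpha\in\Aut(U)$ preserves $V$ and acts on $U/V$ as the $a$th power map, then
\begin{equation}\label{eq:restrict}
\det\nolimits_V\alpha=\leg a^{n-1}\det\nolimits_U\alpha .
\end{equation}

Since $\leg a^{n-1}\in\langle\epsilon\rangle$, Lemma~\ref{lem:step} shows that there is a unique $D$-equivariant bijection
$$
t_{U,V}:L(U)\to L(V)\quad\text{with}\quad t_{U,V}(\vol B)=\vol(B^V)
$$
for all adapted bases $B$. An isomorphism $\phi:U\to U'$ carries adapted bases to adapted bases and Schreier bases to Schreier bases. So
\begin{equation}\label{eq:natural}
\phi_*\circ t_{U,V}=t_{U',\phi(V)}\circ\phi_* .
\end{equation}

\subsection{Subgroups of arbitrary index}

\begin{lemma}\label{lem:square}
Let $V_1$ and $V_2$ be distinct subgroups of index $p$ in $U$, and let $W=V_1\cap V_2$. Then $t_{V_1,W}\circ t_{U,V_1}=t_{V_2,W}\circ t_{U,V_2}$.
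\end{lemma}

\begin{proof}
Call the two composites $\theta_1$ and $\theta_2$. Choose a basis $(x,y,z_1,\dots,z_{n-2})$ of $U$ such that $W$ is the kernel of the map $U\to\Z/p\times\Z/p$ given by
$$
x\mapsto(1,0),\qquad y\mapsto(0,1),\qquad z_i\mapsto(0,0),
$$
and such that $V_1$ and $V_2$ are the kernels of its two coordinates. Let $\alpha$ interchange $x$ and $y$ and fix each $z_i$. Then $\alpha$ interchanges $V_1$ and $V_2$, so \eqref{eq:natural} gives $\alpha_*\theta_1=\theta_2\alpha_*$. On $L(U)$, the map $\alpha_*$ is multiplication by $-1$. It suffices to show that the same is true on $L(W)$.

The space $H(W)$ is the first homology, with coefficients in $\Fp$, of the cover of the $n$-petalled rose with deck group $\Z/p\times\Z/p$. The automorphism $\alpha$ acts on this graph, preserving the orientations of the edges. Since it acts trivially on zeroth homology, $\det_W\alpha$ is the sign of its action on edges divided by the sign of its action on vertices.

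On vertices, $\alpha$ acts by $(i,j)\mapsto(j,i)$. Let $s$ be the sign of this permutation. On the edges labelled by a given $z_i$, it also has sign $s$. On the edges labelled $x$ or $y$, it is a product of $p^2$ disjoint transpositions, and $p^2$ is odd. Hence
$$
\det\nolimits_W\alpha=-s^{n-2}/s=-s^{n-1},
$$
and $s^{n-1}\in\langle\epsilon\rangle$.
\end{proof}

Any open subgroup $W\leq U$ is joined to $U$ by a chain of subgroups, each of index $p$ in the previous one. Define $t_{U,W}:L(U)\to L(W)$ by composing along such a chain.

We check by induction on $[U:W]$ that the chain does not matter. If two chains have the same first step, the inductive hypothesis applies. Otherwise their first steps are distinct subgroups $V_1$ and $V_2$, and $W\leq V_1\cap V_2$. By the inductive hypothesis, we may assume that both chains pass next to $V_1\cap V_2$ and agree from then on. Lemma~\ref{lem:square} now applies.

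It follows that $t_{V,W}\circ t_{U,V}=t_{U,W}$ whenever $W\leq V\leq U$, and that \eqref{eq:natural} holds for subgroups $V$ of any finite index.

\subsection{The homomorphism}
Fix $\omega\in L(\bF)$ and set $\omega_U=t_{\bF,U}(\omega)$ for each open $U$. Given an isomorphism $\phi:U\to U'$ between open subgroups, define $\Det(\phi)\in D$ by
$$
\phi_*(\omega_U)=\Det(\phi)\cdot\omega_{U'} .
$$
If $V\leq U$ is open, then
$$
\phi_*(\omega_V)=\phi_*\,t_{U,V}(\omega_U)=t_{U',\phi(V)}\,\phi_*(\omega_U)=\Det(\phi)\cdot\omega_{\phi(V)} .
$$
So $\Det(\phi)$ is unchanged by restriction, and depends only on the commensurator that $\phi$ represents. It is multiplicative on composable isomorphisms, hence is a homomorphism $\Comm(\bF)\to D$. When $U=U'$, it is the class of $\det_U\phi$.

Since $\Aut(\bF)$ maps onto $\GL_r(\Fp)$, the homomorphism is surjective. Inner automorphisms act trivially on $H(\bF)$, so the kernel contains $\bF$. It is therefore nontrivial and open, hence also closed. It is proper whenever $D\neq1$. \qed

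\section{Proof of Corollary \ref{cor:pcomm}}\label{sec:pcomm}

From now on $p$ is any prime. Let $S$ be the simple subgroup of index at most two in $\Comm_p(F)$. It is infinite, so $\Det(S)=1$.

The group $\Comm_p(F)$ is generated by the automorphism groups of the $p$-open subgroups of $F$ \cite[\S1.4]{BELRVW}. Hence $\Det$ takes only the values $\pm1$ on it. Subgroups of rank at least three suffice for generation, because $\Aut(F)$ preserves $F\cap\Phi(\bF)$.

Suppose that $p$ and $r$ are odd. The automorphism inverting one basis element of $F$ has $\Det=-1\neq1$. So $\Det$ has a kernel of index two in each of $\Comm_p(F)$ and $\mathcal C_p(F)$. Neither group is simple, and the first kernel equals $S$.

Now suppose that $p=2$ or $r$ is even, so that $-1$ is trivial in $D$. We show that $S=\Comm_p(F)$. Let $\Gamma$ be a $p$-open subgroup of rank $n\geq3$. The subgroup $\SAut(\Gamma)$ of automorphisms with determinant $1$ on the abelianization is the commutator subgroup of $\Aut(\Gamma)$, so it lies in $S$. It is enough to show that $S$ also contains the automorphism $\iota$ that inverts one basis element $x$ of $\Gamma$ and fixes the others.

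Let $p=2$, and let $\Delta$ be the kernel of the map $\Gamma\to\Z/2$ that is nontrivial on a single basis element $z\neq x$. Then $\iota$ inverts exactly two elements of the Schreier basis of $\Delta$ and fixes the others. So $\iota\in\SAut(\Delta)\leq S$.

Let $p$ be odd and $r$ even, so that $n$ is even. Let $\Delta$ be the kernel of the map $\Gamma\to\Z/p$ that is nontrivial on $x$ only. Since $\SAut(\Gamma)$ maps onto $\SL_n(\Fp)$, it contains an element $\alpha$ that preserves $\Delta$ and acts on $\Gamma/\Delta$ by a quadratic nonresidue. By \eqref{eq:restrict}, the determinant of $\alpha$ on the abelianization of $\Delta$ is $-1$. As $\alpha\in S$, we get $\Aut(\Delta)\leq S$. But $\iota$ preserves $\Delta$, so $\iota\in S$.

Finally, in these cases let $S'$ be the simple subgroup of index at most two in $\mathcal C_p(F)$. It contains the infinite simple group $\Comm_p(F)$. The subgroup $S'\cap\bF$ has index at most two in the finitely generated pro-$p$ group $\bF$, so it is open. It also contains the dense subgroup $F$. Hence $\bF\leq S'$, and $S'=\mathcal C_p(F)$. \qed

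\section{Proof of Theorem \ref{thm:monolith}}\label{sec:monolith}

The kernel of $\Det$ is a nontrivial normal subgroup, so it contains $M$. The work lies in the converse. We write $g\equiv h$ when $gM=hM$, and angle brackets denote closed subgroups. Throughout, $U$ is an open subgroup of $\bF$ and $B$ is a basis of $U$.

\subsection{Baumslag--Solitar commensurators}
Let $\Gamma_B$ be the abstract free group generated by $B$.

\begin{lemma}\label{lem:tame}
Let $\phi$ be an isomorphism between two $p$-open subgroups of $\Gamma_B$, regarded as an element of $\Comm(\bF)$. Then $\Det(\phi)=\pm1$, and $\phi\in M$ if $\Det(\phi)=1$.
\end{lemma}

\begin{proof}
Some automorphism of $U$ carries $B$ to a basis of $U\cap F$. After conjugating by it, we may assume that $\phi\in\Comm_p(F)$. Then $\Det(\phi)=\pm1$, and $\phi\in S$ if $\Det(\phi)=1$, by \S\ref{sec:pcomm}. The normal subgroup $S\cap M$ of $S$ contains $S\cap F\neq1$. Since $S$ is simple, $S\leq M$.
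\end{proof}

For $a\in B$, let $V_a$ be the kernel of the map $U\to\Z/p$ that sends $a$ to $1$ and the rest of $B$ to $0$. It has the basis
$$
B_a=\{a^p\}\cup\{a^ica^{-i}\ :\ c\in B\setminus\{a\},\ 0\leq i<p\}.
$$
The next lemma is the construction of \cite[\S2.1]{BS}, adjusted so as to land in $M$.

\begin{lemma}\label{lem:BS}
Let $a$ and $b$ be distinct elements of $B$. There is an isomorphism $\psi:V_a\to V_b$ that represents an element of $M$, maps $B_a$ to $B_b$ up to inverses, and satisfies
$$
\psi(a^p)=a,\qquad \psi(c)=c\quad\text{for all }c\in B\setminus\{a,b\}.
$$
\end{lemma}

\begin{proof}
The displayed equations match $|B|-1$ elements of $B_a$ with elements of $B_b$. Both bases have $p(|B|-1)+1$ elements. Match the remaining ones arbitrarily. By Lemma~\ref{lem:tame}, the resulting isomorphism has $\Det=\pm1$. If necessary, invert the image of one of the remaining elements to make $\Det=1$. Then $\psi\in M$ by the same lemma.
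\end{proof}

\subsection{Removing a variable}\label{ssec:variable}
Fix $x\in B$. The \emph{exponent} of $w\in U$ is the number $\lambda\in\Z_p$ such that $w$ maps to $x^\lambda$ when the other elements of $B$ are killed. If $\lambda$ is a unit, there is an automorphism $[w]$ of $U$ that sends $x$ to $w$ and fixes $B\setminus\{x\}$. We call it a \emph{substitution}.

Let $a\in B\setminus\{x\}$. If $w$ lies in $\langle a^p,B\setminus\{a\}\rangle$ and has unit exponent, then $x\mapsto w$ also defines a substitution of $V_a$ with respect to the basis $B_a$. We denote it by $[w]_a$.

\begin{lemma}\label{lem:copies}
In this situation $[w]\equiv([w]_a)^p$.
\end{lemma}

\begin{proof}
For $0\leq i<p$, let $\theta_i=a^i[w]_aa^{-i}\in\Aut(V_a)$, where $a$ acts by conjugation. Then $\theta_i$ sends $a^ixa^{-i}$ to $a^iwa^{-i}$.

It fixes every other element of $B_a$. To see this, conjugate such an element by $a^{-i}$. The result is an element of $B_a\setminus\{x\}$, or a conjugate of one by $a^{-p}$, and $[w]_a$ fixes these.

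The element $a^iwa^{-i}$ lies in the closed subgroup generated by $a^p$ and the elements $a^ica^{-i}$. This subgroup is fixed pointwise by $\theta_j$ for $j\neq i$. Hence $\theta_0\theta_1\cdots\theta_{p-1}$ agrees with $[w]$ on $B_a$. Finally, $\theta_i\equiv[w]_a$ because $a\in\bF\leq M$.
\end{proof}

\begin{proposition}\label{prop:variable}
Let $z\in B\setminus\{x\}$, and let $w\in\langle B\setminus\{z\}\rangle$ have unit exponent $\lambda$. Then $[w]\equiv[x^\lambda]$.
\end{proposition}

\begin{proof}
Let $A=\langle B\setminus\{z\}\rangle$, and let $E$ be the set of substitutions $[u]$ with $u\in A$. These are the automorphisms of $U$ that preserve $A$ and fix $B\setminus\{x\}$, so $E$ is a closed subgroup of $\Aut(U)$.

Fix $y\in B\setminus\{x,z\}$. Let $\eta$ and $\pi$ be the endomorphisms of $U$ that fix $B\setminus\{y\}$ and satisfy
$$
\eta(y)=y^p,\qquad \pi(y)=1 .
$$
We will prove that $[w]\equiv[\pi(w)]$. Doing this for each $y$ in turn proves the proposition.

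Set $\eta_*[u]=[\eta(u)]$. Checking on $B$ gives $\eta\circ[u]=[\eta(u)]\circ\eta$. Since $[u][u']=\bigl[\,[u](u')\,\bigr]$, it follows that $\eta_*$ is a continuous endomorphism of $E$. In the same way $\pi$ defines an idempotent endomorphism $\pi_*$ of $E$. As $y^{p^k}\to1$, we have $\eta_*^k\gamma\to\pi_*\gamma$ for all $\gamma\in E$.

We claim that
\begin{equation}\label{eq:contract}
\eta_*\gamma\equiv\gamma\qquad\text{for all }\gamma\in E.
\end{equation}
Write $\gamma=[u]$. Since $u$ does not involve $z$, Lemma~\ref{lem:copies} gives $\gamma\equiv([u]_z)^p$. Since $\eta(u)$ lies in $\langle y^p,B\setminus\{y\}\rangle$, the same lemma gives $\eta_*\gamma\equiv([\eta(u)]_y)^p$. Let $\psi:V_y\to V_z$ be as in Lemma~\ref{lem:BS}. It sends $y^p$ to $y$ and fixes $B\setminus\{y,z\}$, so $\psi(x)=x$ and $\psi(\eta(u))=u$. Thus
$$
\psi\,[\eta(u)]_y\,\psi^{-1}=[u]_z .
$$
As $\psi\in M$, this proves \eqref{eq:contract}.

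Now let $\beta=[w]\,(\pi_*[w])^{-1}$. Then $\pi_*\beta=1$, so $\eta_*^k\beta\to1$. Because $E$ is profinite, the product
$$
\gamma=\beta\cdot\eta_*\beta\cdot\eta_*^2\beta\cdots
$$
converges in $E$. By continuity, $\gamma=\beta\cdot\eta_*\gamma$. Applying \eqref{eq:contract} to this one element $\gamma$ gives $\beta\in M$, as required.
\end{proof}

Note that the limit is taken in $E$ only. We have not assumed that $M\cap E$ is closed in $E$.

\subsection{Powers of a basis element}

\begin{lemma}\label{lem:power}
If $\lambda\in1+p\Z_p$, then $[x^\lambda]\in M$.
\end{lemma}

\begin{proof}
Choose $z\in B\setminus\{x\}$ and put $\delta_\lambda=[x^\lambda]_z$. By Lemma~\ref{lem:copies},
$$
[x^\lambda]\equiv\delta_\lambda^{\,p}.
$$

We compute $[x^\lambda]$ a second time, on $V_x$. It raises $x^p$ to the power $\lambda$. It conjugates each other element $x^icx^{-i}$ of $B_x$ by $x^{i(\lambda-1)}$, which lies in $\langle x^p\rangle$. So its restriction to $V_x$ is $\kappa\circ\delta'$, where $\delta'$ raises $x^p$ to the power $\lambda$ and fixes the rest of $B_x$, and $\kappa$ is a product of substitutions that each conjugate one element of $B_x$ by an element of $\langle x^p\rangle$.

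Each factor of $\kappa$ has exponent $1$ and involves at most two elements of $B_x$, while $|B_x|\geq3$. By Proposition~\ref{prop:variable}, applied to $V_x$, we have $\kappa\in M$. The isomorphism $\psi:V_x\to V_z$ of Lemma~\ref{lem:BS} conjugates $\delta'$ to $\delta_\lambda$. Hence
$$
[x^\lambda]\equiv\delta_\lambda .
$$

Comparing the two computations, $\delta_{\lambda^{p-1}}=\delta_\lambda^{\,p-1}\in M$. The map $\lambda\mapsto\lambda^{p-1}$ is a bijection of $1+p\Z_p$. So $\delta_\lambda\in M$ for every $\lambda\in1+p\Z_p$, and the lemma follows.
\end{proof}

\subsection{End of the proof}
Let $\alpha$ be split with respect to $U=A\amalg A'$, and suppose that $\Det(\alpha)=1$. Let $B$ be the union of a basis $x_1,\dots,x_m$ of $A$ and a basis of $A'$.

The matrix of $\alpha$ on $A/\Phi(A)$ has determinant in $\langle\epsilon\rangle$, so it lifts to $\GL_m(\Z)$. It is therefore induced by an automorphism $\tau$ of the abstract free group on $x_1,\dots,x_m$. Extend $\tau$ by the identity on $A'$. Then $\Det(\tau)=1$, so $\tau\in M$ by Lemma~\ref{lem:tame}. Replacing $\alpha$ by $\tau^{-1}\alpha$, we may assume that $\alpha\in P(U)$.

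For $0\leq i\leq m$, let $\alpha_i\in P(U)$ agree with $\alpha$ on $x_1,\dots,x_i$ and fix the rest of $B$. Then $\alpha=\beta_1\cdots\beta_m$, where $\beta_i=\alpha_{i-1}^{-1}\alpha_i$. The automorphism $\beta_i$ fixes $B\setminus\{x_i\}$, and it sends $x_i$ to an element of $A$ whose exponent lies in $1+p\Z_p$. Since $A'\neq1$, Proposition~\ref{prop:variable} and Lemma~\ref{lem:power} show that $\beta_i\in M$. Hence $\alpha\in M$.

It remains to see that such automorphisms generate $M$. Let $g\in F$ be a nontrivial square. The monolith is generated by the conjugates $\phi g\phi^{-1}$ with $\phi\in\Comm(\bF)$. Given $\phi$, choose a proper open normal subgroup $V$ of $\bF$ on which $\phi$ is defined. Conjugation by $g$ lies in $\SAut(V\cap F)$, so it is a product of Nielsen transvections with respect to a basis of $V\cap F$. Thus $\phi g\phi^{-1}$ is a product of transvections with respect to a basis of $\phi(V)$. This group has rank at least three, so each transvection is split, and each has $\Det=1$. \qed

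\section{A last proof, and what remains}\label{sec:last}

\subsection{}
Proposition~\ref{prop:coprime} is a case of the following statement.

\begin{proposition}\label{prop:factor}
Let $q:\Comm(\bF)\to Q$ be a homomorphism that kills $M$ and kills $P(U)$ for every open $U\leq\bF$. Then $q$ factors through $\Det$.
\end{proposition}

\begin{proof}
The restriction of $q$ to $\Aut(U)$ factors through $\GL(H(U))$. By Lemma~\ref{lem:tame}, it kills the matrices with determinant in $\langle\epsilon\rangle$. So it equals $q_U\circ\Det$ for a homomorphism $q_U:D\to Q$.

Let $V$ have index $p$ in $U$, and let $(x,y_1,\dots,y_{n-1})$ be a basis adapted to $V$. For $\lambda\in\Z_p^\times$, the substitution $[x^\lambda]$ preserves both $U$ and $V$, and $\Det[x^\lambda]$ is the class of $\lambda$. Hence $q_U=q_V$. By induction on the index, $q_U=q_{\bF}$ for all $U$. The groups $\Aut(U)$ generate $\Comm(\bF)$, so $q=q_{\bF}\circ\Det$.
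\end{proof}

Suppose that $Q$ is finite of order prime to $p$. Then $q$ is not injective, so it kills $M$. Every element of the pro-$p$ group $P(U)$ is a $|Q|$th power, so $q$ kills $P(U)$ as well. This proves Proposition~\ref{prop:coprime}.

\subsection{}
Apply Proposition~\ref{prop:factor} to the quotient map $\Comm(\bF)\to\Comm(\bF)/M$. It shows that $M=\ker\Det$ if and only if $P(U)\leq M$ for every open $U$. Theorem~\ref{thm:monolith} verifies this containment for the split elements of $P(U)$. Our argument needs the unused basis element $z$ of Proposition~\ref{prop:variable}, which leaves the following questions.
\begin{enumerate}
\item Does the conclusion of Proposition~\ref{prop:variable} hold when $w$ involves every element of $B$? A positive answer would give $M=\ker\Det$. The group $\Comm(\bF)$ would then be virtually simple, and simple in exactly the cases that Theorem~\ref{thm:main} leaves open.
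\item Does $\Comm(\bF)$ admit a nontrivial homomorphism to $\Z/p$?
\end{enumerate}

\end{document}
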